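\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amsmath, amssymb}
\swapnumbers

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Coro}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}

\begin{document}

\title[Handlebody groups are not realized by homeomorphisms]{Handlebody groups and Goeritz groups are not realized by homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that in genus at least nine, the projection from the homeomorphism group of a handlebody to its mapping class group has no section. The obstruction lies in a four-generator subgroup of the Goeritz group of the 3-sphere, which cannot be realized by homeomorphisms even on the Heegaard surface.
\end{abstract}

\maketitle

Let $\Sigma$ be a closed, oriented surface, $Homeo(\Sigma)$ its group of orientation preserving homeomorphisms and $Mod(\Sigma)$ its mapping class group. A subgroup $G \subset Mod(\Sigma)$ is \textit{realizable} if there is a homomorphism $G \to Homeo(\Sigma)$ that sends each mapping class to one of its representatives. If $\Sigma$ bounds a handlebody $H$, the classes that extend over $H$ form the \textit{handlebody group} $Mod(H)$. If $(\Sigma, H^-, H^+)$ is a Heegaard splitting of a closed, orientable 3-manifold $M$, the classes that extend over both handlebodies form the \textit{Goeritz group} $Mod(M,\Sigma)$.

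Markovic~\cite{mark} answered a question of Thurston by showing that $Mod(\Sigma)$ itself is not realizable. This does not decide the section problem for a handlebody or a Heegaard splitting, whose groups have infinite index in $Mod(\Sigma)$. We prove the following in Section~\ref{symsect}:

\begin{Thm}
\label{spherethm}
Let $\Sigma$ be a Heegaard surface of genus $g$ in $S^3$, where $g \geq 9$ or $g \in \{5,6\}$. Then $Mod(S^3,\Sigma)$ has a subgroup generated by four elements that is not realizable.
\end{Thm}

The Goeritz group is contained in the handlebody group, and an action on a handlebody or on the pair $(S^3,\Sigma)$ restricts to an action on $\Sigma$. So Theorem~\ref{spherethm} has the following consequence:

\begin{Coro}
\label{hbdycoro}
Let $H$ be a handlebody of genus $g \geq 9$ or $g \in \{5,6\}$. Then $Mod(H)$ is not realizable. In particular, the projection $Homeo(H) \to Mod(H)$ has no section. In the same genera, the projection from the group of homeomorphisms of $(S^3, H^-, H^+)$ to the Goeritz group has no section.
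\end{Coro}

The obstruction is local. It needs only a rotation of the splitting and one orbit of handles near the axis, so it appears in many other 3-manifolds.

\begin{Thm}
\label{stabthm}
Let $p \geq 3$ be odd and let $(\Sigma, H^-, H^+)$ be a Heegaard splitting of $M$. Assume that an orientation preserving diffeomorphism of $M$ of order $2p$ preserves each handlebody and fixes a point of $\Sigma$. If $\Sigma'$ is obtained by stabilizing $\Sigma$ exactly $2ph$ times, for some $h \geq 1$, then $Mod(M,\Sigma')$ is not realizable.
\end{Thm}

In Section~\ref{fixsect}, we use a periodic map to show that a realization forces certain relations in $Mod(\Sigma)$ to survive when a point of $\Sigma$ is marked. In Section~\ref{ringsect}, we describe automorphisms of a splitting that braid a ring of handles around this point. In Section~\ref{relsect}, we find a relation among three of them that does not survive.

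Our argument does not decide the genera $2$, $3$, $4$, $7$ and $8$. It also depends on torsion, so it says nothing about torsion free subgroups of finite index.

\section{The Realization Problem}
\label{backsect}

Kerckhoff~\cite{kerck} proved that every finite subgroup of $Mod(\Sigma)$ is realizable. Johnson and Rubinstein~\cite{jr} showed that a finite subgroup of a Goeritz group is realized on the whole 3-manifold, by the deck transformations of a branched covering. Thus the failure in Theorem~\ref{spherethm} cannot be seen in any finite subgroup. For recent work on finite groups of mapping classes of 3-manifolds, see Bregman and Tshishiku~\cite{bt}.

Thurston's question about the full mapping class group is Problem~2.6 in Kirby's list~\cite{kirby}. Morita~\cite{morita} showed that there is no realization by diffeomorphisms in large genus, and Franks and Handel~\cite{fh} ruled out $C^1$ realizations in genus at least three. Markovic~\cite{mark} ruled out homeomorphisms in genus at least six, and Markovic and \v{S}ari\'c~\cite{ms} extended this to genus at least two.

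Less is known about subgroups of infinite index. Bestvina, Church and Souto~\cite{bcs} and Salter and Tshishiku~\cite{st} found obstructions to realizing point pushing groups and braid groups by diffeomorphisms. Their arguments use derivatives. Chen and Markovic~\cite{cm} showed that the Torelli group is not realized by area preserving homeomorphisms. Mann and Tshishiku~\cite{mt} survey these problems, and Hensel~\cite{hensel} surveys handlebody groups. Our claim of novelty concerns arbitrary homeomorphisms, for which we know of no earlier answer for handlebody groups or for Goeritz groups of $S^3$ in the genera of Theorem~\ref{spherethm}.

The closest earlier work is that of Chen~\cite{chen} on braid groups and of Chen and Salter~\cite{cs}, who gave an elementary proof of Markovic's theorem. The idea that the centralizers of two powers of one periodic map must share a fixed point is theirs, and Lemma~\ref{fixlem} is a version of it. They reach a contradiction by showing that such centralizers generate the whole mapping class group, which cannot happen inside a handlebody group. The new ingredient here is Lemma~\ref{rellem}. It replaces this generation statement with a single relation among maps that extend over both handlebodies.

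We will use the following standard facts, all of which can be found in~\cite{fm}. Let $\Sigma$ have genus at least two, let $x \in \Sigma$ and let $\pi = \pi_1(\Sigma,x)$. Write $Mod(\Sigma,x)$ for the mapping class group with $x$ marked.
\begin{itemize}
\item The maps $Mod(\Sigma) \to Out(\pi)$ and $Mod(\Sigma,x) \to Aut(\pi)$ are injective, and $\pi$ has trivial center.
\item A periodic homeomorphism of $\Sigma$ that is isotopic to the identity is the identity.
\item Dehn twists $T_c$, $T_d$ along essential loops commute if and only if $c$ and $d$ can be isotoped to be disjoint.
\item In the braid group on $n$ strands, the $n$th power of a product of the standard generators, each used once, is the full twist. Indeed, all such products are conjugate and the full twist is central.
\end{itemize}

\section{Fixed points of periodic maps}
\label{fixsect}

We need one classical result from plane topology, due to Brouwer, Ker\'ekj\'art\'o and Eilenberg.

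\begin{Thm}[See~\cite{ck}]
\label{rotthm}
Every periodic, orientation preserving homeomorphism of the 2-sphere is topologically conjugate to a rotation.
\end{Thm}

By adding a point at infinity, we see that a non-trivial, periodic, orientation preserving homeomorphism of the plane has exactly one fixed point. This is also the only fixed point of each of its non-trivial powers.

\begin{Lem}
\label{fixlem}
Let $\Sigma$ have genus at least two and let $\alpha \in Homeo(\Sigma)$ be periodic with a fixed point $x$. Let $f_1,\dots,f_n \in Homeo(\Sigma)$ fix $x$, and assume that each $f_i$ commutes with some power of $\alpha$ other than the identity. If some word in $f_1,\dots,f_n$ is trivial in $Mod(\Sigma)$ but non-trivial in $Mod(\Sigma,x)$, then the subgroup $G \subset Mod(\Sigma)$ generated by the classes of $\alpha, f_1,\dots,f_n$ is not realizable.
\end{Lem}

\begin{proof}
Assume that $r : G \to Homeo(\Sigma)$ is a realization. Identify the universal cover of $\Sigma$ with the plane and its deck group with $\pi$. Let $\Lambda$ be the group of all lifts of the homeomorphisms in $r(G)$. Then $\pi$ is normal in $\Lambda$ and $\Lambda/\pi \cong G$.

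Conjugation defines a homomorphism $\Lambda \to Aut(\pi)$. It takes $\pi$ isomorphically onto the inner automorphisms, and on the quotient it induces the injection $G \to Out(\pi)$. Thus it is an isomorphism from $\Lambda$ onto the preimage $\widehat G \subset Aut(\pi)$ of $G$. In other words, $\widehat G$ acts faithfully on the plane by orientation preserving homeomorphisms, and the inner automorphisms act as deck transformations.

The induced automorphisms $\alpha_*$ and $(f_i)_*$ of $\pi$ lie in $\widehat G$, and $\alpha_*$ has the same order as $\alpha$. By Theorem~\ref{rotthm}, there is a point $z$ in the plane that is the unique fixed point of every non-trivial power of $\alpha_*$. Each $(f_i)_*$ commutes with one of these powers, so it fixes $z$.

Let $k$ be the word in the hypothesis. Then $k_*$ fixes $z$. However, $k_*$ is inner because $k$ is trivial in $Mod(\Sigma)$, and it is not the identity because $k$ is non-trivial in $Mod(\Sigma,x)$. So $k_*$ acts as a non-trivial deck transformation, which has no fixed points. This is a contradiction.
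\end{proof}

\section{Rings of handles}
\label{ringsect}

Fix an odd integer $p \geq 3$ and let $m = 2p$. Let $\Delta \subset \mathbf{C}$ be the closed disk of radius two about the origin. Let $\zeta = e^{2\pi i/m}$ and let $\rho$ be the rotation $z \mapsto \zeta z$. Choose a small round disk $\delta_0$ centered at $1$, and let $\delta_j = \rho^j(\delta_0)$, with indices read modulo $m$. Let $P$ be the planar surface obtained from $\Delta$ by removing the interiors of the disks $\delta_j$.

We will say that a Heegaard splitting $(\Sigma,H^-,H^+)$ of $M$, of genus at least two, has a \textit{ring of order $m$} if there is an orientation preserving homeomorphism $\alpha$ of $M$ of order $m$ that preserves each handlebody, and an embedded cylinder $C = \Delta \times [-2,2]$ in $M$, such that:
\begin{enumerate}
\item the map $\alpha$ preserves $C$ and acts on it by $\rho \times id$;
\item the set $\Sigma \cap C$ is contained in $\Delta \times (-1,1)$, and its intersection with $P \times [-2,2]$ is $P \times F$ for a finite set $F$ containing $0$;
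\item each loop $\partial \delta_j \times \{0\}$ is essential in $\Sigma$.
\end{enumerate}
The components of $P \times F$ will be called \textit{sheets}, and the sets $\delta_j \times [-2,2]$ will be called \textit{columns}. Inside a column, the surface may have handles or tubes joining different sheets. The center $x = (0,0)$ of the sheet $P \times \{0\}$ is a fixed point of $\alpha$.

Let $\mathcal{F}$ be the group of homeomorphisms of $\Delta$ that fix the origin, are the identity near $\partial \Delta$, and agree on each $\delta_j$ with some power of $\rho$. For $f \in \mathcal{F}$, the map $f \times id$ preserves each sheet and agrees on each column with a power of $\alpha$. Thus it preserves $\Sigma \cap C$. Extending its restriction by the identity gives a homeomorphism $\hat f$ of $\Sigma$ that fixes $x$.

\begin{Lem}
\label{hatlem}
The map $f \mapsto \hat f$ is a homomorphism, and the class of each $\hat f$ lies in $Mod(M,\Sigma)$. If $f$ commutes with $\rho^j$ then $\hat f$ commutes with $\alpha^j|_\Sigma$.
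\end{Lem}

\begin{proof}
The first and last claims follow directly from the definition and condition (1). For the remaining claim, the Alexander trick gives an isotopy $f_u$, $u \in [1,2]$, from $f_1 = f$ to $f_2 = id$, fixed on $\partial \Delta$. Define a homeomorphism of $C$ that acts on $\Delta \times \{u\}$ by $f$ when $|u| \leq 1$ and by $f_{|u|}$ when $|u| \geq 1$. It is the identity on $\partial C$, so it extends by the identity to $M$. By condition (2), this extension preserves $\Sigma$ and restricts to $\hat f$. It fixes points on both sides of $\Sigma$, so it preserves each handlebody.
\end{proof}

\section{Three reducible automorphisms}
\label{relsect}

Let $e_j$ be the straight segment from $\zeta^j$ to $\zeta^{j+1}$. Let $N_0$ be a thin regular neighborhood of $\delta_0 \cup e_0 \cup \delta_1$ and let $N_j = \rho^j(N_0)$. The disks $N_j$ miss the origin, and two of them are disjoint unless their indices are equal or consecutive. Choose a half twist $\sigma_0$ along $e_0$, supported in $N_0$, that agrees with $\rho$ on $\delta_0$ and with $\rho^{-1}$ on $\delta_1$. Then each $\sigma_j = \rho^j \sigma_0 \rho^{-j}$ lies in $\mathcal{F}$.

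We will also use two loops in $P$. Let $U$ be a thin regular neighborhood of $N_0 \cup \dots \cup N_{p-1}$. This is a disk that follows the upper half of the ring. It contains $\delta_0,\dots,\delta_p$, and it misses the origin and the other disks $\delta_j$. Let $c = \partial U$. Let $E$ be a thin regular neighborhood of $\delta_0 \cup [-1,1] \cup \delta_p$ that is invariant under $\rho^p$, and let $d = \partial E$.

Define
\begin{align*}
y &= (\sigma_0 \sigma_2 \cdots \sigma_{p-1})(\sigma_{p+1}\sigma_{p+3} \cdots \sigma_{2p-2}), \\
s &= (\sigma_1 \sigma_3 \cdots \sigma_{p-2})(\sigma_{p+1}\sigma_{p+3} \cdots \sigma_{2p-2}), \\
t &= T_d,
\end{align*}
where the twist $T_d$ is chosen to commute with $\rho^p$. For example, when $p = 3$ we have $y = \sigma_0\sigma_2\sigma_4$ and $s = \sigma_1\sigma_4$.

In each of $y$ and $s$, the factors have pairwise disjoint supports. Because $p$ is odd, the indices in $y$ are exactly the even residues modulo $m$, so $y$ commutes with $\rho^2$. The set of indices in $s$ is invariant under adding $p$, so $s$ commutes with $\rho^p$. All three maps lie in $\mathcal{F}$.

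\begin{Lem}
\label{rellem}
For any splitting with a ring of order $m$, the commutator of $(\hat y \hat s)^{p+1}$ and $\hat t$ is trivial in $Mod(\Sigma)$ and non-trivial in $Mod(\Sigma,x)$.
\end{Lem}

\begin{proof}
Let $w = \sigma_{p+1}\sigma_{p+3} \cdots \sigma_{2p-2}$ be the factor shared by $y$ and $s$. Its support is disjoint from $U$ and from $E$. We have $ys = b w^2$, where
$$b = (\sigma_0 \sigma_2 \cdots \sigma_{p-1})(\sigma_1 \sigma_3 \cdots \sigma_{p-2})$$
is supported in $U$. Since $w$ commutes with both $b$ and $t$, the commutator
$$k = [(ys)^{p+1}, t]$$
is equal to $[b^{p+1},t]$.

The half twists $\sigma_0,\dots,\sigma_{p-1}$ represent the standard generators of the braid group of the $p+1$ disks in $U$, and $b$ uses each of them once. So $b^{p+1}$ represents the full twist. In particular it preserves each $\delta_j$, and since it lies in $\mathcal{F}$ it is the identity on each $\delta_j$. It follows that $b^{p+1}$ is isotopic in $U \cap P$, relative to the boundary, to a product of $T_c^{\epsilon}$ and powers of twists along the loops $\partial \delta_j$. Here $\epsilon = \pm 1$ depends on the handedness of $\sigma_0$. The twists along the loops $\partial \delta_j$ commute with $T_c$ and $T_d$. Thus $k$ is the identity on each $\delta_j$, and it is isotopic in $P$ to $[T_c^\epsilon,T_d]$, relative to $\partial P$ and the origin.

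The map $\hat k$ is therefore the identity outside the sheets, and up to an isotopy fixing $x$ it acts on every sheet by $[T_c^\epsilon,T_d]$.

Now let the origin move. The disks $U$ and $E$ enclose a region in the upper half of the polygon with vertices $\zeta^j$, and this region meets none of the disks $\delta_j$. So $c$ can be isotoped in $P$, across this region and across the origin, to a loop that encloses $U \cup E$. This loop is disjoint from $d$. Thus $[T_c^\epsilon,T_d]$ is isotopic to the identity relative to $\partial P$. Applying this isotopy on all of the sheets shows that $\hat k$ is trivial in $Mod(\Sigma)$.

Applying it on every sheet except $P \times \{0\}$ does not move $x$. So in $Mod(\Sigma,x)$, the class of $\hat k$ is a commutator of twists along the copies of $c$ and $d$ in $P \times \{0\}$. It remains to show that these copies cannot be made disjoint in $\Sigma \setminus \{x\}$.

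If the outer boundary of $P \times \{0\}$ bounds a disk in $\Sigma$, then by condition (3) this disk lies outside the sheet. In this case let $Q$ be the union of the sheet and the disk. Otherwise let $Q = P \times \{0\}$. In both cases $Q$ is planar and every component of $\partial Q$ is essential in $\Sigma$. Any bigon in $\Sigma \setminus \{x\}$ between loops in $Q \setminus \{x\}$ must then lie in $Q \setminus \{x\}$. By the bigon criterion, if $c$ and $d$ can be made disjoint in $\Sigma \setminus \{x\}$ then they can be made disjoint in $Q \setminus \{x\}$.

The boundary loop $\partial \delta_0$ is inside both $c$ and $d$. The loop $\partial \delta_1$ is inside $c$ only, the puncture $x$ is inside $d$ only, and the loop $\partial \delta_{p+1}$ is inside neither. These relations are unchanged by isotopy in $Q \setminus \{x\}$. Two disjoint loops cut a planar surface into only three pieces, so they cannot produce all four combinations. We conclude that $c$ and $d$ intersect essentially in $\Sigma \setminus \{x\}$. The twists along them do not commute, so $\hat k$ is non-trivial in $Mod(\Sigma,x)$.
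\end{proof}

By Lemma~\ref{hatlem}, the map $\hat y$ commutes with $\alpha^2$ on $\Sigma$, while $\hat s$ and $\hat t$ commute with $\alpha^p$. Neither power is the identity on $\Sigma$, since $\alpha$ is a rotation of order $2p$ near $x$. Combining Lemmas~\ref{fixlem} and~\ref{rellem}, we get the following:

\begin{Prop}
\label{ringprop}
If a Heegaard splitting has a ring of order $2p$, with $p \geq 3$ odd, then the subgroup of $Mod(M,\Sigma)$ generated by $\alpha$, $\hat y$, $\hat s$ and $\hat t$ is not realizable.
\end{Prop}

\section{Symmetric Splittings}
\label{symsect}

To prove the main theorems, we only need to construct rings.

\begin{proof}[Proof of Theorem~\ref{spherethm}]
Let $m = 2p$ with $p \geq 3$ odd, and let $n, h \geq 0$ be integers, not both zero. Identify the complement of two points in $S^3$ with $S^2 \times \mathbf{R}$. Let $\alpha$ be the rotation of order $m$ that acts on the first factor. Identify $\Delta$ with an invariant polar cap of $S^2$, and let $C = \Delta \times [-2,2]$.

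Start with $n+1$ level spheres at heights $0 = u_0 < u_1 < \dots < u_n < 1$. Join each consecutive pair of spheres by a vertical tube in the column over $\delta_0$, placing these $n$ tubes over disjoint subdisks of the interior of $\delta_0$. Add the images of these tubes under the powers of $\alpha$.

The resulting surface is a Heegaard surface. To see this, note that the level spheres cut $S^3$ into two balls and $n$ shells. Removing $m$ vertical solid cylinders from a shell leaves the product of a planar surface and an interval, which is a handlebody. Each side of the surface is the union of alternate regions, joined into a connected set by the solid cylinders, which are attached as 1-handles.

Finally, stabilize this surface $h$ times at height zero inside the column over $\delta_0$, and copy these handles to the other columns by $\alpha$. The result is an $\alpha$-invariant Heegaard surface $\Sigma$ with Euler characteristic $2(n+1) - 2mn - 2mh$. Its genus is
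$$g = (m-1)n + mh.$$

Conditions (1) and (2) in the definition of a ring hold by construction. If $n \geq 1$ then each loop $\partial \delta_j \times \{0\}$ is non-separating, since a path can go up a tube in its column and return through another column. If $n = 0$ then this loop separates $\Sigma$ into pieces of genus $h$ and $(m-1)h$. So condition (3) holds as well, and Proposition~\ref{ringprop} applies.

With $m = 6$, the numbers $5n + 6h$ include $5$, $6$, $10$, $11$, $12$, $15$, $16$, $17$, $18$ and every integer that is at least $20$. With $m = 10$ we obtain $9$ and $19$, and with $m = 14$ we obtain $13$ and $14$. This covers every genus in the statement. By Waldhausen's Theorem~\cite{wald}, $S^3$ has only one Heegaard splitting of each genus up to isotopy, so the conclusion holds for every splitting of these genera.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{stabthm}]
Let $\alpha$ be the given diffeomorphism, let $m = 2p$ and let $x \in \Sigma$ be a fixed point. Choose an $\alpha$-invariant metric. Since $\alpha$ preserves the orientation and each side of $\Sigma$, its derivative at $x$ is a rotation about the normal line to $\Sigma$. An isometry of a connected manifold is determined by its derivative at a fixed point, so this rotation has order $m$. After replacing $\alpha$ by another generator of the same cyclic group, we can assume that the angle is $2\pi/m$.

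Normal coordinates for $\Sigma$ near $x$ give a cylinder $C$ on which $\alpha$ acts by $\rho \times id$, with $\Sigma \cap C = \Delta \times \{0\}$. Stabilize $\Sigma$ a total of $h$ times inside the interior of $\delta_0 \times [-1,1]$, and copy these handles to the other columns by $\alpha$. The new surface is $\alpha$-invariant, and it is isotopic to $\Sigma'$ by uniqueness of stabilization. Each loop $\partial \delta_j \times \{0\}$ separates it into two pieces of positive genus. So the splitting has a ring of order $m$, and Proposition~\ref{ringprop} completes the proof.
\end{proof}

Splittings that satisfy the hypothesis of Theorem~\ref{stabthm} come from branched coverings, as in~\cite{jr}. If $K \subset S^3$ is a knot, then a bridge sphere for $K$ lifts to a Heegaard surface in the six-fold cyclic branched cover. The deck group preserves each handlebody and fixes the points of the surface that lie over $K$. Thus we conclude the following:

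\begin{Coro}
The six-fold cyclic branched cover of any knot in $S^3$ has Heegaard splittings of arbitrarily large genus whose Goeritz groups are not realizable.
\end{Coro}

\end{document}
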